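\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Wavelength law and composition limit for phase separation behind a slow quench front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stripe formation behind a quench interface of small velocity $v$ is analyzed in the one-dimensional Cahn-Hilliard model, without the quasi-steady and no-flux approximations of earlier theories. It is proved that every front which lays down a regular lattice of well-separated kinks has a wavelength of order $1/v$. For $v\to0$ such fronts converge, along subsequences, to periodic solutions of a moving boundary problem whose only parameter is the composition. A new domain is born when the order parameter behind the interface falls to $b=[1/3+2/(3\sqrt3)]^{1/2}=0.8475$ of its equilibrium value. No regular lattice is formed at compositions beyond $b$, and the domain width diverges as this limit is approached.
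\end{abstract}

\maketitle

A binary mixture that is cooled uniformly decomposes into an irregular, coarsening pattern \cite{Bray}. When it is cooled by a moving interface it can lay down a periodic one, which makes directional quenching attractive for producing layered materials. Krekhov \cite{Krekhov} found in the Cahn-Hilliard (CH) model that the velocity $v$ of the interface fixes the period. For a slow critical quench of unit depth he obtained the kink spacing $\lambda=0.544/v$, in agreement with his simulations, and he gave a correction quadratic in the composition.

That derivation sets the order parameter and the flux to zero at the interface and drops the time derivative. Foard and Wagner \cite{FW1}, who also discuss an earlier observation of the $1/v$ scaling by Dziarmaga, treated zero mobility ahead of the interface with a different quasi-steady approximation. In the present units their result is $\lambda=0.614/v$. They noted that diffusion ahead of the interface makes new domains appear earlier, but had no formula for this effect \cite{FW2}. Neither calculation is a controlled limit: a period lasts a time of order $v^{-2}$, which is also the diffusion time across a domain. Rigorous work on the quenched CH equation has concerned bifurcating fronts \cite{GS1,GH} and patterns continued from $v=0$ \cite{MS}; see \cite{GS2} for a review. To our knowledge it does not include the slow wavelength law.

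In this paper the law is proved for fronts of the shape seen in the simulations, and their exact limit for $v\to0$ is identified. Without a quench interface, the reduction of the CH equation to a Stefan problem is due to Pego \cite{Pego} and was proved for well-prepared data in \cite{BBMN}. Here the attached domain is metastable, and the central question is when it breaks away.

We use the model of \cite{Krekhov} with the quench depth scaled to one. In the frame of the interface it reads
\begin{equation}
u_t+vu_\xi=\mu_{\xi\xi},\qquad \mu=f(u,\xi)-u_{\xi\xi},
\label{CH}
\end{equation}
where $f=\partial_uW$ and $W=u^4/4-\mathrm{sgn}(\xi)\,u^2/2$. The mixture arrives from $\xi=-\infty$ with composition $c\in(-1,1)$ and separates in the wake $\xi>0$. As usual, $u$ and $\mu$ are $C^1$ across $\xi=0$ and smooth in $t$. We write $U_0(\mu)$ for the root of $U^3+U=\mu$, and $U_\pm(\mu)$ for the roots of $U^3-U=\mu$ with $\pm U\ge3/4$.

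Fix $c$ and positive constants $M$, $R$, $\theta$. A solution of period $\tau=\Lambda/v$ in $t$ is called a \emph{regular front} of wavelength $\Lambda$ if the following holds.

(i) $|u|+|\mu|\le M$, and $u-c$ and its derivatives decay exponentially for $\xi\to-\infty$.

(ii) The zeros of $u$ in $\xi\ge0$ (the kinks) form an infinite sequence, are simple, and move away from the interface. The first lies below $\Lambda/\theta$, and the distance between neighbors is between $\theta\Lambda$ and $\Lambda/\theta$. At points of the wake farther than $R$ from all kinks and from the interface, $|u|\ge3/4$.

(iii) $u(0,t)$ vanishes exactly twice per period, and each time a kink is born.

These conditions describe the kink lattices observed in \cite{Krekhov,FW1}, with $\Lambda=2\lambda$ for $c=0$. They assume no relation between $\Lambda$ and $v$. We shall prove three statements.

(A) \emph{There are $\Lambda_0$, $v_0$ and $C$ such that every regular front with $v<v_0$ and $\Lambda>\Lambda_0$ satisfies}
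\begin{equation}
1/C\le v\Lambda\le C .
\label{law}
\end{equation}

(B) \emph{Every sequence of such fronts with $v\to0$ has a subsequence along which $v\Lambda\to\Theta$, and $u,\mu$ converge in $L^2_{\rm loc}$, in the variables $X=v\xi$, $T=v^2t$, to a $\Theta$-periodic weak solution of}
\begin{equation}
U_T+U_X=\mu_{XX},\qquad \mu=f(U,X).
\label{outer}
\end{equation}
\emph{In the wake $U$ alternates between $U_+(\mu)$ and $U_-(\mu)$, across curves on which $\mu=0$. A period consists of two stages. In each, an attached domain $0<X<H(T)$ of sign $s=\pm$ grows from zero width, and}
\begin{equation}
\inf_{\rm stage}\ s\,\mu(0,T)=-m .
\label{relay}
\end{equation}
\emph{More precisely, $s\mu(0,T)\ge-m$ for almost all $T$, and $-m$ is approached at times tending to the birth of the next kink. Here $m=b-b^3=a+a^3$ with}
\begin{equation}
b^2=\frac{2}{3\sqrt3}+\frac13,\qquad a^2=\frac{2}{3\sqrt3}-\frac13 .
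\label{const}
\end{equation}

(C) \emph{Such sequences exist only if $|c|<b$. The final value of $H$ in the stage of sign $s$ is at least $\ell(sc)$, where}
\begin{equation}
\ell(c)=\tfrac32(1-b^2)+3c(1-b)+(3c^2-1)\ln\frac{1-c}{b-c}.
\label{ell}
\end{equation}

Numerically $b=0.8475$, $a=0.2271$, $m=0.2388$ and $\ell(0)=0.257$. At a birth the order parameter is thus $sb$ just behind the interface and $-sa$ just ahead of it. Where the solution is piecewise smooth, Eq.~(\ref{outer}) contains the conditions $[\mu_X]=[U]$ at $X=0$ and $[\mu_X]=2s(\dot H-1)$ at $X=H$, with brackets denoting jumps from left to right.

We begin with two estimates. Below, $C$ and $\kappa$ are positive constants that may change from line to line. They depend on $c,M,R,\theta$, and on the bound for $vr$ whenever one is assumed for a length $r$. A bar denotes the average over a period. Put
\[
j=\mu_\xi-v(u-c),\qquad w=\int_{-\infty}^\xi(u-c)\,d\xi' .
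\]
Then $u_t=j_\xi$, $w_t=j$ and $\bar j=0$. By (i), $u_\xi$ and $u_{\xi\xi}$ are bounded.

If $\varphi\ge0$ is a smooth bump of width $r$ and unit integral, Eq.~(\ref{CH}) gives
\begin{equation}
\Bigl|\frac{d}{dt}\int\varphi u\,d\xi\Bigr|\le C\Bigl(\frac1{r^2}+\frac vr\Bigr).
\label{bump}
\end{equation}
A kink that advances from $h$ to $h+r$, with $4R<r\le\theta\Lambda/2$, changes every average of $u$ over $[h+r/4,h+3r/4]$ by at least $3/2$. It therefore needs a time
\begin{equation}
\Delta t\ge\kappa\min(r^2,r/v).
\label{speed}
\end{equation}

Next let $\rho$ be a smooth cutoff equal to $1$ for $|\xi|\le r/2$ and to $0$ for $|\xi|\ge r$. Put $\chi=\rho^4$, so that $|\chi'|\le C\rho^3/r$ and $|\chi''|\le C\rho^2/r^2$. The energy density $e=u_\xi^2/2+W$ obeys $e_t=(u_\xi u_t)_\xi+\mu j_\xi$. Hence
\begin{multline}
\frac{d}{dt}\int\chi e+\int\chi j^2\\
=\int j\bigl[\chi''u_\xi+\chi'(u_{\xi\xi}-\mu)-v\chi(u-c)\bigr].
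\label{energy}
\end{multline}
The right side is at most $\frac12\int\chi j^2+C(1/r+v^2r)$. With $D_r=\int_{|\xi|\le r}(j^2+\mu_\xi^2)\,d\xi$ we obtain, for $r\ge1$ and bounded $vr$,
\begin{equation}
\int_{t-r^2}^{t}D_r\,dt'\le Cr,\qquad \overline{D_r}\le C/r .
\label{diss}
\end{equation}

Small dissipation forces local equilibrium, a principle familiar from the theory of metastability \cite{SW}. Let $\Lambda\to\infty$. Call a sequence of profiles \emph{quiet} at a point if $\int\mu_\xi^2\to0$ on every interval of fixed length around it. Along a subsequence, $\mu$ then tends to a constant $\mu_0$, and $u$ tends locally in $C^1$ to a bounded solution of $u_0''=f(u_0,\xi)-\mu_0$.

Far from the kinks and the interface, $f$ increases on the range of $u_0$. Since $f(\sup u_0)\le\mu_0\le f(\inf u_0)$, the limit is constant. At such points
\begin{equation}
u=U_\sigma(\mu)+o(1),\qquad u_{\xi\xi}=o(1),
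\label{bulk}
\end{equation}
where $\sigma\in\{0,+,-\}$ labels the phase. Near a kink or the interface, the same argument shows that $u_0$ tends to such constants at both ends.

As in Cahn's construction for wetting \cite{Cahn}, we use the first integral $u_0'^2/2-W+\mu_0u_0$. It jumps by $u_0(0)^2$ at the interface. In a uniform phase it equals the pressure $P_\sigma=\mu_0U_\sigma-W(U_\sigma)$, and $dP_\sigma/d\mu=U_\sigma$. At a quiet kink far from the interface $P_+=P_-$, and therefore $\mu_0=0$. At a quiet interface followed by the phase $s$,
\begin{equation}
u_0(0)^2=P_s(\mu_0)-P_0(\mu_0).
\label{jump}
\end{equation}

By the symmetry $u\to-u$ it suffices to consider $s=+$. The right side of Eq.~(\ref{jump}) has derivative $U_+-U_0>0$. At its zero write $U_+=b$, $U_0=-a$. Then
\[
b-b^3=a+a^3,\qquad \tfrac34b^4-\tfrac12b^2=\tfrac34a^4+\tfrac12a^2 .
\]
The second equation gives $b^2-a^2=2/3$, and the first then gives $(a+b)^4=4/3$. This is Eq.~(\ref{const}). Thus a quiet interface has $s\mu_0\ge-m$, with equality exactly when $u_0(0)=0$. Replacing $P_0$ by zero would return the value $b^2=2/3$ used in \cite{Krekhov,FW1}.

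The layer is stable as long as $u_0(0)>0$. To see this, note first that $u_0(0)>U_0$. This is clear for $\mu_0\le0$. For $\mu_0>0$, $P_+$ is the strict maximum of $\mu_0u-W$ in the wake, and inserting $u=U_0$ gives $P_+-P_0>U_0^2$. Hence $u_0'>0$ for $\xi\le0$. In the wake $u_0'^2/2=W-\mu_0u_0+P_+$, which is positive for $u_0>U_+$. A turning point would be a simple zero of this function below $U_+$, which $u_0$ could never pass. So $u_0'>0$ everywhere.

Consider the form
\[
Q(\psi,\psi)=\int\bigl(\psi_\xi^2+\partial_uf\,\psi^2\bigr)d\xi .
\]
Since $u_0''$ jumps by $-2u_0(0)$ at the interface, completing the square gives, at $u=u_0$,
\begin{equation}
Q=\int\Bigl(\psi_\xi-\frac{u_0''}{u_0'}\psi\Bigr)^2d\xi+\frac{2u_0(0)}{u_0'(0)}\psi(0)^2 .
\label{ground}
\end{equation}
This is positive for every $\psi\ne0$ in $H^1$.

We can now prove the switching rule. Let $r\to\infty$ with $vr$ bounded. Suppose that a domain of sign $s$ covers $[0,r+R]$ for $t^*-r^2<t<t^*$, and that $u(0,t^*)=0$. We claim that for each small $\eta>0$ and all large $r$ there is a time $t'$ in this interval with
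\begin{equation}
D_{r/2}(t')\le C_\eta/r,\qquad |s\mu(0,t')+m|\le\eta .
\label{switch}
\end{equation}

Take $s=+$. There are $\kappa_\eta,\delta_\eta>0$ such that, for large $r$, the conditions $u(0,t)\ge\eta$ and $D_{r/2}\le\delta_\eta$ imply
\begin{equation}
Q(\psi,\psi)\ge\kappa_\eta\|\psi\|_{H^1}^2
\label{coerc}
\end{equation}
for all $\psi$ supported in $[-r,r]$. Otherwise there would be a quiet sequence and functions $\psi_n$ of unit norm with $Q\le o(1)$. We have $\partial_uf\ge11/16$ on $[-r,r]$ outside $[0,R]$. Lower semicontinuity and Eq.~(\ref{ground}) then force the weak limit of $\psi_n$ to vanish. But this gives $Q\ge11/16-o(1)$, a contradiction.

Now let $\psi=u_t=j_\xi$. Differentiating $j$ in time gives $j_t+vj_\xi=(\partial_uf\,\psi-\psi_{\xi\xi})_\xi$. Multiplication by $\chi j$ and integration by parts yield
\begin{multline*}
\frac12\frac{d}{dt}\int\chi j^2=-Q(\rho^2\psi,\rho^2\psi)+\frac v2\int\chi'j^2\\
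+\int\Bigl[(2\rho\rho')^2\psi^2+\chi''\bigl(\tfrac12\psi^2-j\psi_\xi\bigr)-\partial_uf\,\chi'j\psi\Bigr].
\end{multline*}
Write $N=\|\rho^2\psi\|_{H^1}$ and $J^2=\int_{|\xi|\le r}j^2$. Then $\int\rho^2\psi^2=-\int j(\rho^2\psi)_\xi\le JN$, and consequently $\|\rho^2\psi_\xi\|_{L^2}\le C(N+J)$. The last integral is therefore at most $CJN/r+CJ^2/r^2$. As long as Eq.~(\ref{coerc}) holds,
\begin{equation}
\frac{d}{dt}\int\chi j^2\le C_\eta D_r/r^2 .
\label{jbound}
\end{equation}

By Eq.~(\ref{diss}) there is a time $t_0$ in the interval with $D_r\le C/r$. Let $t'$ be the first time $t\ge t_0$ with $u(0,t)\le\eta$. Up to $t'$, Eqs.~(\ref{jbound}) and (\ref{diss}) give $D_{r/2}\le C_\eta/r$ for as long as $D_{r/2}\le\delta_\eta$. For large $r$ the first bound is the smaller one, so by continuity it holds until $t'$. The profile at $t'$ is thus quiet, and Eq.~(\ref{jump}) gives $|\mu(0,t')+m|\le C\eta^2+o(1)$. This proves Eq.~(\ref{switch}). Periodicity in time was not needed for it.

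We turn to (A). If it fails, there is a sequence of fronts with $v\to0$, $\Lambda\to\infty$, and either $v\Lambda\to\infty$ or $v\Lambda\to0$. Let $\mu_\infty=c+c^3$. Multiply $w_t+vw_\xi=(\mu-\mu_\infty)_\xi$ by $w$, integrate over $\xi<0$ and average. Since $\partial_uf\ge1$ there,
\[
\frac v2\,\overline{w(0)^2}+\overline{\int_{-\infty}^0(u-c)^2d\xi}\le C\,\overline{|w(0)|}+C .
\]
For every regular front it follows that
\begin{equation}
\overline{w(0)^2}\le\frac C{v^2},\qquad \overline{\int_{-\infty}^0(u-c)^2d\xi}\le\frac Cv .
\label{ahead}
\end{equation}

Suppose first that $v\Lambda\to\infty$, and take $c\ge0$ by symmetry. When the negative domain detaches, its width is at least $\theta\Lambda$. By Eq.~(\ref{speed}) it has covered $[0,\theta\Lambda/2]$ for a time $\kappa\tau$ before. Let $\varphi$ be a bump on $[K/v,2K/v]$ and $I=\int\varphi w$. During this time
\[
\dot I=-\int\varphi'\mu-v\int\varphi(u-c)\ge v\Bigl(\frac34-\frac CK\Bigr)\ge\frac v2
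\]
for a large fixed $K$. Hence $\overline{|I|}\ge\kappa v\tau=\kappa\Lambda$. On the other hand $|I|\le|w(0)|+CK/v$, so Eq.~(\ref{ahead}) gives $\overline{|I|}\le C/v$. This contradicts $v\Lambda\to\infty$.

Suppose next that $v\Lambda\to0$. We show that a birth then costs more dissipation than is available. By Eq.~(\ref{speed}), the rule (\ref{switch}) applies with $r=\kappa\Lambda$; take $\eta=m/4$. At the time $t'$ we have $|\mu|\ge m/2$ on an interval $|\xi|\le r_1$ with $r_1=\kappa\Lambda$. By Eq.~(\ref{bulk}), $|u|\ge m/3$ with a fixed sign on $[-r_1,-r_1/2]$. By Eq.~(\ref{bump}), a bump average of $u$ there exceeds $m/4$ in modulus for a time $\kappa\Lambda^2$.

Throughout that time $D_{3\Lambda/\theta}\ge\kappa/\Lambda$. Indeed, along a sequence with $\Lambda D_{3\Lambda/\theta}\to0$, the potential $\mu$ would become constant on the whole window. It would vanish at the second kink, and Eq.~(\ref{bulk}) would give $u\to0$ on $[-r_1,-r_1/2]$. Dividing by $\tau=\Lambda/v$ we find
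\begin{equation}
\overline{D_{3\Lambda/\theta}}\ge\kappa v .
\label{cost}
\end{equation}

To bound the available dissipation, call a time \emph{calm} if $D_{2/v}\le Av$, with $A$ large and fixed. By Eq.~(\ref{diss}) the other times fill at most a fraction $C/A$ of the period. At calm times the profile is quiet everywhere in $|\xi|\le1/v$, and $\mu$ is uniformly H\"older continuous in $X$. This has three consequences on that window.

First, $u_{\xi\xi}\to0$ outside a set of vanishing relative length, by Eq.~(\ref{bulk}). Second, $\mu\to0$ in the wake, because every point lies within $2\Lambda/\theta=o(1/v)$ of a kink far from the interface. Third, ahead of the interface $\mu$ differs by $o(1)$ between any two calm times. The reason is that Eq.~(\ref{bulk}) determines $\mu$ from bump averages of $u$ over small fixed lengths in $X$, and these change only by $O(v^2\tau)=o(1)$ in a period.

Let $\mu_*(\xi)$ be $\mu$ at one calm time. Since $A$ is arbitrary and the integrand below is bounded,
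\[
v\,\overline{\int_{|\xi|\le1/v}\bigl[u_{\xi\xi}^2+(\mu-\mu_*)^2\bigr]d\xi}\to0 .
\]
Now average Eq.~(\ref{energy}) with $r=\delta/v$. Because $\bar j=0$, we may replace $\mu$ by $\mu-\mu_*$ on its right side. Cauchy's inequality gives
\[
\overline{D_{\delta/2v}}\le C\delta v+o(v)
\]
for each fixed $\delta<1$, with $C$ independent of $\delta$. For small $\delta$ this contradicts Eq.~(\ref{cost}), since eventually $3\Lambda/\theta<\delta/2v$. Statement (A) is proved.

For (B), choose a subsequence with $v\Lambda\to\Theta$. By Eq.~(\ref{speed}) the rescaled kink paths, set to zero before their birth, converge along a further subsequence. The limits are nondecreasing curves that are H\"older continuous with exponent $1/2$. Each has reached at least $\theta\Theta$ when the next kink is born. The times at which they leave $X=0$ thus divide the period into two stages.

By Eq.~(\ref{bump}) we may also assume that all bump averages of $u$ converge uniformly in $T$. Define calm times as before, now for any fixed window in $X$. At these times, away from the curves and the interface, Eq.~(\ref{bulk}) shows that $u$ is close to its averages over short lengths in $X$. Hence $u$ and $\mu$ converge in measure, and so in $L^2_{\rm loc}$, with $\mu=f(U,X)$. The equation $u_T+u_X=\mu_{XX}$ is linear in $(u,\mu)$ and passes to the limit.

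By Eq.~(\ref{diss}), $\mu_X$ is bounded in $L^2_{\rm loc}$. The convergence of $\mu$ is therefore locally uniform in $X$ in the mean square over $T$. The results for quiet profiles now give $\mu=0$ on the curves in $X>0$, and $s\mu(0,T)\ge-m$, for almost all $T$. This includes times at which the newest kink is at a distance $o(1/v)$. If that distance is bounded, Eq.~(\ref{jump}) applies; if it diverges, $\mu(0,T)=0$.

Finally apply Eq.~(\ref{switch}) with $vr$ small and fixed. The profiles of $\mu$ at $t'$ are uniformly H\"older continuous near $X=0$, and the averages of $u$ converge uniformly in time. So the limit has a time $T'$, within $(vr)^2$ of the birth, at which $\mu$ is continuous at $X=0$ and $|s\mu(0,T')+m|\le\eta$. This completes the proof of (B).

Statement (C) follows by comparison with a steady profile. It suffices to treat the positive domain for arbitrary $c$. Let $H_+$ be its final width. For $c<b$, Eq.~(\ref{ell}) is the integral
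\[
\ell(c)=\int_{-m}^0\frac{d\mu}{U_+(\mu)-c}=\int_b^1\frac{3U^2-1}{U-c}\,dU ,
\]
and for $c\ge b$ we put $\ell=\infty$. Assume that $H_+<\ell(c)$. Then there is a $k\in(-m,0)$ for which the solution of
\[
\hat\mu'=\hat U-c,\qquad \hat\mu(0)=k,
\]
with $\hat U=U_0(\hat\mu)$ for $X<0$ and $\hat U=U_+(\hat\mu)$ for $X>0$, is negative on $[0,H_+]$. For $c\le b$ take $k$ close to $-m$, and for $c>b$ take $k=c^3-c$.

This steady solution of Eq.~(\ref{outer}) is our barrier in the positive stage. In the negative stage we keep it for $X<0$ and use $\hat\mu=k$, $\hat U=U_-(k)$ for $X>0$. The flux $\hat\mu'-\hat U+c$ then jumps upward at $X=0$, from $0$ to $c-U_-(k)$, so the barrier is a subsolution.

Let $n=(\hat U-U)_+$ and $p=(\hat\mu-\mu)_+$ for $X<H(T)$, and let both vanish beyond. Within each stage, Kato's inequality
\begin{equation}
n_T+n_X\le p_{XX}
\label{kato}
\end{equation}
holds in the sense of distributions for $X<H$. It is obtained in the standard way \cite{Carrillo}, by testing with a smoothed step function of $\hat\mu-\mu$. The convective term causes no error because $|\hat U-U|\le C|\hat\mu-\mu|$.

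The inequality extends across the curve $H$. Near it $n+p\le C\mu^2$, since both vanish unless $\mu<\hat\mu<0$. The H\"older continuity of $H$ provides a cutoff on a strip of width $\delta$ along the curve, whose derivatives in Eq.~(\ref{kato}) are $O(\delta^{-2})$. As $\mu=0$ on the curve, the error is at most $C\delta^{-2}\iint\mu^2\le C\iint\mu_X^2$, taken over the strip. It vanishes for $\delta\to0$.

At a change of stage the wake part of $n$ is discarded, which only lowers $n$. Averaging Eq.~(\ref{kato}) over the period therefore shows that $F=\bar p'-\bar n$ is nondecreasing. It vanishes for large $X$, so $F\le0$. By Eq.~(\ref{ahead}), $\bar n$ is square integrable on $X<0$. A negative value of $F$ would thus make $\bar p$ grow linearly for $X\to-\infty$, whereas $\bar p$ is bounded. Hence $F=0$ and $\bar p'=\bar n\ge0$. Since $\bar p\ge0$ vanishes for large $X$, we conclude that $p=0$.

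Thus $U\ge\hat U$ for $X<0$, and this holds at every time because $U$ is weakly continuous in $T$. At the times $T'$ found above it gives $\mu(0,T')\ge k>-m$, which is impossible for small $\eta$. Therefore $H_+\ge\ell(c)$. As $H_+$ is finite, $c<b$, and (C) is proved.

For $b<c<1$, Eq.~(\ref{outer}) has instead a steady solution with the uniform metastable wake $U=c$, which never reaches the threshold. Just below $b$ the period can be found by linearizing about that solution. This last step is an asymptotic calculation and is not part of the proof.

The steady value $\mu(0)=c^3-c$ now lies below $-m$ by $(3b^2-1)(b-c)$, to leading order. The positive stage lasts until a perturbation, initially of order one and positive, has decayed to that size. The negative stage remains of order one. The perturbation $y$ of the cumulative mass obeys $y_T+y_X=(d\,y_X)_X$, where $d(X)=\partial_uf$ on the steady profile. The substitution $y=z\exp\int dX/(2d)$ gives the self-adjoint equation
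\[
z_T=(d\,z_X)_X-\frac{z}{4d}.
\]
The supremum of $d$ is $1+3c^2$, approached far ahead of the interface. The decay rate is hence $1/[4(1+3c^2)]$, and
\begin{equation}
\Lambda\simeq\frac{4(1+3b^2)}{v}\ln\frac1{b-c}=\frac{12.6}{v}\ln\frac1{b-c}
\label{log}
\end{equation}
for $v\to0$ followed by $c\to b$. A quasi-steady treatment would give the coefficient $3b^2-1=1.15$ of Eq.~(\ref{ell}), which is eleven times smaller. The difference arises because the slowest process is the relaxation of the depletion layer ahead of the interface, which the earlier formulas omit.

In summary, the law $\Lambda\propto1/v$ has been derived for regular fronts from the CH equation itself. Its prefactor is a period of the limit problem (\ref{outer})--(\ref{const}), which retains both the time dependence and the diffusion ahead of the interface. The switching concentration is $0.8475$ rather than $\sqrt{2/3}=0.8165$. The composition limit and the divergence of the domain width are absent from the off-critical formula of \cite{Krekhov}, which is polynomial in $c$.

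Two questions remain open. The existence of regular fronts rests on the published simulations and has not been proved here; a proof would have to control the fast event in which a kink is born. We have also not shown that the limit problem has a unique periodic solution, nor evaluated its period at $c=0$. Equations~(\ref{const}) and (\ref{log}) could be tested directly by slow quenches of strongly off-critical mixtures.

\begin{thebibliography}{99}
\bibitem{Bray} A. J. Bray, Adv. Phys. \textbf{43}, 357 (1994).
\bibitem{Krekhov} A. Krekhov, Phys. Rev. E \textbf{79}, 035302(R) (2009); arXiv:0807.1708.
\bibitem{FW1} E. M. Foard and A. J. Wagner, Phys. Rev. E \textbf{79}, 056710 (2009); arXiv:0805.3745.
\bibitem{FW2} E. M. Foard and A. J. Wagner, \emph{Survey of morphologies formed in the wake of an enslaved phase-separation front in two dimensions}, arXiv:1103.5496.
\bibitem{GS1} R. Goh and A. Scheel, \emph{Hopf bifurcation from fronts in the Cahn-Hilliard equation}, arXiv:1407.2638.
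\bibitem{GH} R. Goh and B. Hosek, \emph{Oblique and checkerboard patterns in the quenched Cahn-Hilliard model}, arXiv:2302.04642.
\bibitem{MS} R. Monteiro and A. Scheel, \emph{Phase separation patterns from directional quenching}, arXiv:1609.05760.
\bibitem{GS2} R. Goh and A. Scheel, \emph{Growing patterns}, arXiv:2302.13486.
\bibitem{Pego} R. L. Pego, Proc. R. Soc. London A \textbf{422}, 261 (1989).
\bibitem{BBMN} G. Bellettini, L. Bertini, M. Mariani, and M. Novaga, SIAM J. Math. Anal. \textbf{44}, 3458 (2012).
\bibitem{SW} S. Scholtes and M. G. Westdickenberg, \emph{Metastability of the Cahn-Hilliard equation in one space dimension}, arXiv:1705.10985.
\bibitem{Cahn} J. W. Cahn, J. Chem. Phys. \textbf{66}, 3667 (1977).
\bibitem{Carrillo} J. Carrillo, Arch. Ration. Mech. Anal. \textbf{147}, 269 (1999).
\end{thebibliography}

\end{document}
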